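\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\xinit}{x_{\mathrm{init}}}
\newcommand{\linit}{\ell_{\mathrm{init}}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\spn}{span}

\title{Optimal universal momentum method for nonconvex optimization\\
under H\"older continuous higher derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
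\maketitle

\begin{abstract}
We give a deterministic first-order method for nonconvex functions with Lipschitz continuous gradients that is optimal, up to a constant factor, under H\"older smoothness of every order $2+\nu\ge2$. For all $\nu\in[0,2]$ at once, it reaches gradient norm $\eps$ within $O(H_\nu^{\frac1{2+2\nu}}\eps^{-\frac{4+3\nu}{2+2\nu}})$ function and gradient evaluations, where $H_\nu$ is the H\"older constant. Marumo and Takeda obtained this bound for $\nu\in[0,1]$. The case $\nu=2$ gives $O(\eps^{-5/3})$ under Lipschitz continuous third derivatives, which removes the logarithmic factor from the best previous bound. The method is not told $\nu$, $\eps$, or any smoothness constant. We also prove a matching lower bound for randomized algorithms. Together, the two bounds determine the dimension-free first-order complexity, in all parameters, under any finite collection of such H\"older conditions.
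\end{abstract}

\noindent\textbf{Keywords:} Nonconvex optimization, Universal method, Negative curvature, Oracle complexity, H\"older continuity\\
\textbf{MSC2020:} 90C26, 90C60, 65K05

\section{Introduction}
We consider the problem
\[
  \min_{x\in\R^d} f(x)
\]
for a twice differentiable, possibly nonconvex function $f$ that is bounded below. The goal is an $\eps$-stationary point, that is, a point with $\norm{\nabla f(x)}\le\eps$, and only values and gradients of $f$ may be used. The following is our standing assumption.

\begin{assumption}\label{asm}
The gradient $\nabla f$ is $L$-Lipschitz continuous on $\R^d$ for some $L>0$.
\end{assumption}

Gradient descent solves this problem in $O(\eps^{-2})$ evaluations, and additional smoothness allows faster methods. Marumo and Takeda~\cite{MT25} designed a heavy-ball method that needs $O(\eps^{-\frac{4+3\nu}{2+2\nu}})$ evaluations when the Hessian is $\nu$-H\"older, without knowing $\nu\in[0,1]$. The best rate in this range is $O(\eps^{-7/4})$. For Lipschitz continuous third derivatives, methods tailored to that class achieve $O(\eps^{-5/3}\log\eps^{-1})$~\cite{CDHS17,XJC26}, whereas the known lower bound is $\Omega(\eps^{-5/3})$~\cite{Zhou26,ZSS26,Zhang26b}. Two questions remain.
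\begin{description}
  \item[Question 1.] Is the logarithmic factor necessary?
  \item[Question 2.] What is the optimal complexity at each order of smoothness, integer or not, and does one algorithm attain it at all orders?
\end{description}
To answer them, we continue the H\"older scale of~\cite{MT25} beyond $\nu=1$.

\begin{definition}\label{def:holder}
For $\nu\ge0$, let $p\coloneqq\max\{0,\lceil\nu\rceil-1\}$ and
\[
  H_\nu=H_\nu(f)\coloneqq\sup_{x\ne y}
  \frac{\norm{\nabla^{p+2}f(x)-\nabla^{p+2}f(y)}}{\norm{x-y}^{\nu-p}}.
\]
We set $H_\nu\coloneqq+\infty$ if $f$ is not $p+2$ times differentiable.
\end{definition}

Thus $H_1$ and $H_2$ are the Lipschitz constants of the second and third derivatives, and Assumption~\ref{asm} gives $H_0\le2L$. Let $\Delta$ denote the initial optimality gap. Our results are as follows, with lower-order terms omitted.
\begin{itemize}
  \item Algorithm~\ref{alg} finds an $\eps$-stationary point within
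  \begin{equation}\label{eq:intro}
    O\Bigl(\Delta\sqrt L\,H_\nu^{\frac1{2+2\nu}}\eps^{-\frac{4+3\nu}{2+2\nu}}\Bigr)
    \quad(0\le\nu\le2),\qquad
    O_\nu\Bigl(\Delta L^{\frac23-\frac1{3\nu}}H_\nu^{\frac1{3\nu}}\eps^{-\frac53}\Bigr)
    \quad(\nu>2)
  \end{equation}
  evaluations (Theorem~\ref{thm:upper}). The case $\nu=2$ answers Question~1 in the negative.
  \item A single run satisfies all of these bounds. Its only inputs are a starting point and an arbitrary initial guess for $L$, whose effect is quantified in Theorem~\ref{thm:upper}.
  \item No first-order method, even a randomized one, improves \eqref{eq:intro} by more than a constant factor for any $\nu$. The algorithm stays optimal when finitely many of the $H_\nu$ are constrained together (Theorem~\ref{thm:lower}). This answers Question~2.
\end{itemize}

The algorithm rests on three ideas. First, the logarithm in~\cite{CDHS17,XJC26} comes from running a linearly convergent method on a regularized subproblem. We instead run $N$ momentum steps on $f$ itself with a \emph{decreasing} momentum parameter. We show that either the objective decreases by an amount of order $N^2/L$ times the last squared gradient norm, or two of the computed points expose negative curvature of order $L/N^2$.

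Second, we exploit negative curvature with two trial points placed so that the cubic part of $f$ cancels. The outcome then depends only on how far the curvature along a line is from an affine function, and every $H_\nu$ controls this quantity.

Third, we estimate no H\"older constant. We double $N$ after a sufficient decrease and halve it otherwise. Matching each halving with an earlier doubling shows that this search costs only a constant factor.

\paragraph{Notation.}
We write $\norm\cdot$ for the Euclidean norm and for the induced norm of a multilinear form. The maximum norm is $\norm\cdot_\infty$, and $\odot$ is the entrywise product.

\section{Related work}
We review the known bounds and identify the ideas that we borrow. Table~\ref{tab} summarizes the comparison.

\paragraph{Complexity of first-order methods.}
Carmon et al.~\cite{CDHS17} proved the bounds $O(\eps^{-7/4}\log\eps^{-1})$ for $\nu=1$ and $O(\eps^{-5/3}\log\eps^{-1})$ for $\nu=2$. Li and Lin~\cite{LL23} removed the first logarithm, and Marumo and Takeda~\cite{MT24} did so with a parameter-free method. The second logarithm is listed as open in~\cite{Zhang26b}. We take from~\cite{CDHS17} the use of a violated convexity inequality as a certificate, and the idea of cancelling the cubic term with two trial points. Better exponents are possible if the bound may depend on $d$~\cite{JMP25}; we consider only dimension-free bounds.

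\begin{table}[t]
\centering
\caption{Dimension-free first-order complexity under Assumption~\ref{asm} and $H_\nu<+\infty$. A dash means that we know no earlier result specific to that range.}
\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\toprule
Range & Earlier upper bound & Earlier lower bound & This work\\
\midrule
$\nu=0$ & $O(\eps^{-2})$ & $\Omega(\eps^{-2})$ \cite{CDHS20} & $\Theta(\eps^{-2})$\\
$0<\nu<1$ & $O(\eps^{-\frac{4+3\nu}{2+2\nu}})$ \cite{MT25} & --- & $\Theta(\eps^{-\frac{4+3\nu}{2+2\nu}})$\\
$\nu=1$ & $O(\eps^{-7/4})$ \cite{LL23,MT24,MT25} & $\Omega(\eps^{-7/4})$ \cite{Zhou26,Zhang26a,ZSS26} & $\Theta(\eps^{-7/4})$\\
$1<\nu<2$ & --- & --- & $\Theta(\eps^{-\frac{4+3\nu}{2+2\nu}})$\\
$\nu\ge2$ & $O(\eps^{-5/3}\log\eps^{-1})$ \cite{CDHS17,XJC26} & $\Omega(\eps^{-5/3})$ \cite{Zhou26,Zhang26b} & $\Theta(\eps^{-5/3})$\\
\bottomrule
\end{tabular}
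\end{table}

\paragraph{Universal and parameter-free methods.}
Following Nesterov~\cite{Nes15}, a method is called universal if it adapts to an unknown H\"older exponent. The method of~\cite{MT25} is universal for $\nu\in[0,1]$. For $\nu=2$, Xiong et al.~\cite{XJC26} dispense with the knowledge of $L$ and $H_2$, but their method takes $\eps$ as input and retains the logarithmic loss.

\paragraph{Gradient minimization for convex functions.}
Decreasing momentum over a fixed horizon, analyzed by comparing each iterate with the last one, originates in OGM-G of Kim and Fessler~\cite{KF21}. Our inner iteration is of the same type as FISTA-G of Lee et al.~\cite{LPR21}; see also~\cite{Flo24}. What we add is that its guarantee survives negative curvature of order $L/N^2$. For functions with $\nabla^2f\succeq-\sigma I$, Lan et al.~\cite{LOZ23} obtained a parameter-free bound of order $\Delta\sqrt{L\sigma}\,\eps^{-2}$, which Theorem~\ref{thm:upper} also recovers.

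\paragraph{Comparison with \cite{MT25}.}
That paper bounds the gradient at an averaged iterate by treating $\nabla f$ as nearly affine. The resulting error is present even for cubic polynomials, so the argument does not directly extend to $\nu>1$. We use no averaging, and we use Nesterov's momentum in place of Polyak's. For $\nu\in[0,1]$, our leading term agrees with theirs, though with a larger numerical constant. Our contribution is theoretical, and we report no experiments.

\paragraph{Lower bounds.}
Improving on~\cite{CDHS21}, Zhou~\cite{Zhou26} proved deterministic lower bounds with the exponents $7/4$ and $5/3$. They cover integer $\nu$ and track all smoothness constants. Randomized versions followed for $\nu=1$~\cite{Zhang26a,ZSS26}, for $\nu=2$~\cite{ZSS26}, and for all integers $\nu\ge2$ with normalized constants~\cite{Zhang26b}. Theorem~\ref{thm:lower} adds the non-integer orders and gives the full parameter dependence for randomized methods.

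Our construction uses the quartic potential of~\cite{CDHS21} and Zhou's idea of separating the nonconvex variables by quadratic chains. As in~\cite{Zhang26b}, we keep the potential exactly quartic near the origin, repeat the quadratic part many times, and expose a random rotation step by step; a related reduction appears in~\cite{Chewi23}. The new ingredient is a potential that treats all the copies alike. It replaces the tensor perturbations of~\cite{Zhang26b} by a short argument about polynomials. The price is that we obtain no polynomial bound on the dimension.

\section{Preliminary results}
Higher-order smoothness enters our upper bound through one nondecreasing function:
\[
  \omega(r)\coloneqq\sup_{y\in\R^d,\ \norm u=1}\ \inf_{a,b\in\R}\ \sup_{|t|\le r}
  \bigl|\inner{\nabla^2f(y+tu)u}{u}-a-bt\bigr|\qquad(r>0).
\]
The first lemma bounds it by the H\"older constants.

\begin{lemma}\label{lem:omega}
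If $0\le\nu\le2$, then $\omega(r)\le H_\nu r^\nu$. If $0\le\lambda<2<\nu$ and $H_\lambda,H_\nu<+\infty$, then
\[
  \omega(r)\le\nu^4H_\lambda^{\frac{\nu-2}{\nu-\lambda}}H_\nu^{\frac{2-\lambda}{\nu-\lambda}}r^2.
\]
\end{lemma}

For $\gamma>0$, we call an ordered pair $(x,y)$ a \emph{$\gamma$-witness} if
\begin{equation}\label{eq:witness}
  f(x)<f(y)+\inner{\nabla f(y)}{x-y}-\frac\gamma2\norm{x-y}^2.
\end{equation}
This forces $x\ne y$. The second lemma turns a witness into a decrease.

\begin{lemma}\label{lem:probe}
Let $(x,y)$ be a $\gamma$-witness, $s\coloneqq\norm{x-y}$, and $u\coloneqq(x-y)/s$. If $r>s$ and $\omega(r)\le\gamma/4$, then
\[
  \min\{f(y+ru),\,f(y-ru)\}\le f(x)-\frac\gamma4(r^2-s^2).
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:prelim}. The trial points in Lemma~\ref{lem:probe} are centered at $y$, but the decrease is measured from $f(x)$. We will therefore never need an upper bound on $f(y)$.

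\section{Algorithm}
Algorithm~\ref{alg} works in \emph{epochs}, one for each pass through the outer loop. An \emph{iteration} is one pass through the inner loop. The algorithm maintains an estimate $\ell$ of $L$, an epoch length $N$, and the smallest gradient norm $\delta$ seen since the start of the run.

\begin{algorithm}[t]
\caption{Universal momentum method}\label{alg}
\begin{algorithmic}[1]
\Require $\xinit\in\R^d$, $\linit>0$
\State $x_0\gets\xinit$, $\ell\gets\linit$, $N\gets1$, $\delta\gets+\infty$
\Repeat
  \State $\gamma\gets\ell/N^2$, $v_0\gets0$ \label{line:start}
  \For{$k=0,\dots,N-1$}
    \State Compute $y_k$, $x_{k+1}$, $v_{k+1}$ by \eqref{eq:update}
    \State $\delta\gets\min\{\delta,\norm{\nabla f(y_k)}\}$
    \If{\eqref{eq:descent} is violated}
      \State $\ell\gets2\ell$, $N\gets1$, and \textbf{go to} Line~\ref{line:start} \Comment{aborted epoch}
    \EndIf
  \EndFor
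  \State $\mathcal C\gets\{x_0,\dots,x_N\}$
  \If{the list \eqref{eq:list} contains a $\gamma$-witness}
    \State Add to $\mathcal C$ the two points \eqref{eq:trial} for the first $\gamma$-witness $(x,y)$
  \EndIf
  \State $x^\star\gets\argmin_{z\in\mathcal C}f(z)$
  \If{\eqref{eq:success} holds}
    \State $N\gets2N$ \Comment{successful epoch}
  \Else
    \State $N\gets N/2$ \Comment{failed epoch}
  \EndIf
  \State $x_0\gets x^\star$
\Until{stopped}
\State \Return the point at which $\delta$ was attained
\end{algorithmic}
\end{algorithm}

\subsection{Update of solutions}
An epoch of length $N$ starts from $x_0$ with $v_0=0$ and computes, for $0\le k<N$,
\begin{equation}\label{eq:update}
  y_k=x_k+\theta_kv_k,\qquad
  x_{k+1}=y_k-\frac1\ell\nabla f(y_k),\qquad
  v_{k+1}=x_{k+1}-x_k.
\end{equation}
The momentum parameters are defined backward from the end of the epoch:
\begin{equation}\label{eq:theta}
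  q_N\coloneqq2,\qquad
  q_k\coloneqq1+\sqrt{q_{k+1}^2-q_{k+1}+1},\qquad
  \theta_k\coloneqq\frac{q_{k+1}-1}{q_k}.
\end{equation}
The recursion is chosen so that
\begin{equation}\label{eq:q}
  q_k^2-2q_k=q_{k+1}^2-q_{k+1}.
\end{equation}
The analysis also uses $n_k\coloneqq N-k+1$ and the weights
\[
  B_N\coloneqq1,\qquad
  B_k\coloneqq\Bigl(1-\frac1{q_{k+1}}\Bigr)B_{k+1},\qquad
  b_k\coloneqq B_{k+1}-B_k=\frac{B_{k+1}}{q_{k+1}}\qquad(0\le k<N).
\]

\begin{lemma}\label{lem:weights}
For $0\le k<N$, we have
\[
  0<\theta_k\le1-\frac1{n_k},\qquad
  B_k\le\frac{16}{(n_k+3)^2},\qquad
  b_k\le\frac{32}{(n_{k+1}+3)^3}.
\]
Moreover, $b_k\theta_k=b_{k-1}$ for $1\le k<N$.
\end{lemma}
\begin{proof}
Write $q=q_{k+1}\ge2$. Since $q_k=1+\sqrt{(q-\frac12)^2+\frac34}$, we have
\begin{equation}\label{eq:qstep}
  q+\frac12\le q_k\le q+\frac12+\frac1{2(q-1)}\le q+1.
\end{equation}
Hence $(n_j+3)/2\le q_j\le n_j+1$ for $0\le j\le N$. As $n_k\ge2$, it follows that
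$1-\theta_k\ge\frac3{2q_k}\ge\frac3{2(n_k+1)}\ge\frac1{n_k}$.
By \eqref{eq:q} and \eqref{eq:qstep},
\[
  q_k^2=q^2-q+2q_k\le q^2+q+1+\frac1{q-1}=\frac{q^3}{q-1},
\]
which says that $B_kq_k^2\le B_{k+1}q_{k+1}^2$. Thus $B_j\le4/q_j^2$ for $0\le j\le N$, and the bounds on $B_k$ and $b_k$ follow. Finally, $b_k\theta_k=B_k/q_k=b_{k-1}$.
\end{proof}

\subsection{Use of negative curvature}
After the $N$ iterations, the algorithm looks for a $\gamma$-witness, with $\gamma=\ell/N^2$, in the ordered list
\begin{equation}\label{eq:list}
  (x_1,y_1),\dots,(x_{N-1},y_{N-1}),\ (x_N,y_0),\dots,(x_N,y_{N-1}).
\end{equation}
If $(x,y)$ is the first one, it evaluates $f$ at the two points
\begin{equation}\label{eq:trial}
  y\pm r\frac{x-y}{\norm{x-y}},\qquad\text{where}\quad r\coloneqq\frac\delta{7\gamma}.
\end{equation}
Scanning the list requires no new evaluations if the iterates and gradients are stored. Alternatively, one can recompute the epoch once $x_N$ is known. This at most doubles the cost and stores only a constant number of vectors.

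\subsection{Restart mechanisms}
The estimate $\ell$ is controlled by the test
\begin{equation}\label{eq:descent}
  f(x_{k+1})\le f(y_k)-\frac3{4\ell}\norm{\nabla f(y_k)}^2.
\end{equation}
A violation \emph{aborts} the epoch and leaves $x_0$ unchanged. An epoch that is not aborted is \emph{successful} if its best point satisfies
\begin{equation}\label{eq:success}
  f(x_0)-f(x^\star)\ge\frac{\gamma r^2}4=\frac{\delta^2N^2}{196\,\ell},
\end{equation}
and it is \emph{failed} otherwise.

\begin{proposition}\label{prop:basic}
Under Assumption~\ref{asm}, we always have $\ell\le\bar\ell\coloneqq\max\{\linit,4L\}$, and $f(x_0)$ never increases. No epoch of length $1$ fails, so $N\in\{1,2,4,\dots\}$.
\end{proposition}
\begin{proof}
Assumption~\ref{asm} gives $f(x_{k+1})\le f(y_k)-(\frac1\ell-\frac L{2\ell^2})\norm{\nabla f(y_k)}^2$, so $\ell$ is doubled only when $\ell<2L$. The second claim holds because $x_0\in\mathcal C$. For $N=1$, condition \eqref{eq:descent} implies \eqref{eq:success} because $y_0=x_0$ and $\delta\le\norm{\nabla f(y_0)}$.
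\end{proof}

\section{Complexity analysis}
In the first two subsections we fix an epoch that is not aborted. If $(z,y_k)$ is not a $\gamma$-witness, then \eqref{eq:descent} and \eqref{eq:update} give
\begin{align}
  \frac2\ell\bigl(f(x_{k+1})-f(z)\bigr)
  &\le\frac2\ell\inner{\nabla f(y_k)}{y_k-z}+\frac{\norm{y_k-z}^2}{N^2}-\frac{3\norm{\nabla f(y_k)}^2}{2\ell^2}\notag\\
  &=\Bigl(1+\frac1{N^2}\Bigr)\norm{y_k-z}^2-\norm{x_{k+1}-z}^2-\frac{\norm{\nabla f(y_k)}^2}{2\ell^2}.
  \label{eq:basic}
\end{align}
The pair $(x_0,y_0)$ is never a witness, since $x_0=y_0$.

\subsection{Objective decrease for one epoch}
Until the first witness appears, any movement of the iterates is accompanied by a decrease in $f$.

\begin{lemma}\label{lem:energy}
Let $1\le j\le N$, and suppose that no pair $(x_k,y_k)$ with $k<j$ is a $\gamma$-witness. Then
\[
  f(x_0)-f(x_j)\ge\frac\ell2\Bigl(\norm{v_j}^2+\sum_{k=1}^{j-1}\frac{\norm{v_k}^2}{n_k}\Bigr).
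\]
For $j=N$, this reads $f(x_0)-f(x_N)\ge\ell S/2$, where $S\coloneqq\sum_{k=1}^N\norm{v_k}^2/n_k$.
\end{lemma}
\begin{proof}
For $1\le k<N$ we have $n_k\le N^2$, so Lemma~\ref{lem:weights} gives $(1+N^{-2})\theta_k^2\le1-1/n_k$. Since $v_0=0$, inequality \eqref{eq:basic} with $z=x_k$ yields
\[
  \frac2\ell\bigl(f(x_{k+1})-f(x_k)\bigr)\le\Bigl(1-\frac1{n_k}\Bigr)\norm{v_k}^2-\norm{v_{k+1}}^2
  \qquad(0\le k<j).
\]
Summing over $k$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:withwitness}
If the list \eqref{eq:list} contains a $\gamma$-witness and $\omega(r)\le\gamma/4$, then the epoch is successful.
\end{lemma}
\begin{proof}
Let $(x,y)$ be the first witness and $s\coloneqq\norm{x-y}$. We claim that
\begin{equation}\label{eq:low}
  f(x)\le f(x_0)-\frac\gamma2s^2.
\end{equation}
If $(x,y)=(x_j,y_j)$, this follows from Lemma~\ref{lem:energy}, because $s\le\norm{v_j}$ and $\gamma\le\ell$. If $(x,y)=(x_N,y_k)$, then Lemma~\ref{lem:energy} applies with $j=N$. Since $x_N-y_k=\sum_{i>k}v_i-\theta_kv_k$, the Cauchy--Schwarz inequality gives
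\[
  s^2\le\Bigl(\sum_{i=1}^N\norm{v_i}\Bigr)^2\le S\sum_{i=1}^Nn_i\le N^2S,
\]
and \eqref{eq:low} follows again.

If $s\ge r$, then \eqref{eq:low} already implies \eqref{eq:success}. If $s<r$, then by Lemma~\ref{lem:probe} one of the points \eqref{eq:trial} has value at most
$f(x_0)-\frac\gamma2s^2-\frac\gamma4(r^2-s^2)\le f(x_0)-\frac\gamma4r^2$.
\end{proof}

\subsection{Upper bound on gradient norm}
We now treat an epoch without a witness. This is the step that avoids the logarithmic factor.

\begin{lemma}\label{lem:gradient}
If the list \eqref{eq:list} contains no $\gamma$-witness, then
\[
  \norm{\nabla f(y_{N-1})}^2\le\frac{192\,\ell}{N^2}\bigl(f(x_0)-f(x_N)\bigr).
\]
In particular, the epoch is successful.
\end{lemma}
\begin{proof}
For $0\le k<N$, take \eqref{eq:basic} with $z=x_k$ and weight $B_k$, and with $z=x_N$ and weight $b_k$. We add these $2N$ inequalities. The function values telescope, because
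\begin{multline*}
  B_k\bigl(f(x_{k+1})-f(x_k)\bigr)+b_k\bigl(f(x_{k+1})-f(x_N)\bigr)\\
  =B_{k+1}\bigl(f(x_{k+1})-f(x_N)\bigr)-B_k\bigl(f(x_k)-f(x_N)\bigr).
\end{multline*}
Let $D_k\coloneqq\norm{x_k-x_N}^2$. Keeping only the last gradient term, whose weight is $B_N=1$, we obtain
\begin{equation}\label{eq:sum}
  \frac{\norm{\nabla f(y_{N-1})}^2}{2\ell^2}
  \le\frac{2B_0}\ell\bigl(f(x_0)-f(x_N)\bigr)+\Bigl(1+\frac1{N^2}\Bigr)\Sigma_1-\Sigma_2,
\end{equation}
where
\[
  \Sigma_1\coloneqq\sum_{k=0}^{N-1}\bigl(B_k\theta_k^2\norm{v_k}^2+b_k\norm{y_k-x_N}^2\bigr),\qquad
  \Sigma_2\coloneqq\sum_{k=0}^{N-1}\bigl(B_k\norm{v_{k+1}}^2+b_kD_{k+1}\bigr).
\]

We first show that $\Sigma_1=\Sigma_2$. Put $x_{-1}\coloneqq x_0$, so that $y_k=(1+\theta_k)x_k-\theta_kx_{k-1}$. Expanding the square gives
\[
  \norm{y_k-x_N}^2-D_{k+1}=(D_k-D_{k+1})-\theta_k(D_{k-1}-D_k)+\theta_k(1+\theta_k)\norm{v_k}^2.
\]
Multiply by $b_k$ and sum. Since $b_k\theta_k=b_{k-1}$ and $D_{-1}=D_0$, the differences on the right telescope to $b_{N-1}(D_{N-1}-D_N)=b_{N-1}\norm{v_N}^2$. Therefore
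\[
  \Sigma_1-\Sigma_2=(b_{N-1}-B_{N-1})\norm{v_N}^2
  +\sum_{k=1}^{N-1}\bigl(B_k\theta_k^2+b_{k-1}(1+\theta_k)-B_{k-1}\bigr)\norm{v_k}^2.
\]
Here $b_{N-1}=B_{N-1}=\frac12$. By \eqref{eq:q}, the coefficient in the sum equals
\[
  \frac{B_k}{q_k^2}\Bigl((q_{k+1}-1)^2+(q_k+q_{k+1}-1)-q_k(q_k-1)\Bigr)=0.
\]

Next we bound $\Sigma_2$. The Cauchy--Schwarz inequality gives $D_i\le n_i\sum_{j>i}\norm{v_j}^2$. By Lemma~\ref{lem:weights},
\[
  \Sigma_2\le\sum_{j=1}^N\Bigl(B_{j-1}+\sum_{i=1}^{j-1}b_{i-1}n_i\Bigr)\norm{v_j}^2
  \le\sum_{j=1}^N\Bigl(\sum_{n\ge n_j}\frac{32}{(n+3)^2}\Bigr)\norm{v_j}^2\le32S.
\]
Lemma~\ref{lem:energy} now gives $\Sigma_2\le\frac{64}\ell(f(x_0)-f(x_N))$. Since $B_0\le16/N^2$, the right-hand side of \eqref{eq:sum} is at most $\frac{96}{\ell N^2}(f(x_0)-f(x_N))$. This proves the inequality. Condition \eqref{eq:success} follows from it because $\delta\le\norm{\nabla f(y_{N-1})}$.
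\end{proof}

\subsection{Complexity bound}
We can now state the main theorem. Recall that $\bar\ell=\max\{\linit,4L\}$.

\begin{theorem}\label{thm:upper}
Suppose that Assumption~\ref{asm} holds and that $\Delta\coloneqq f(\xinit)-\inf f$ is finite. Let $\eps>0$, and let $\sigma>0$ satisfy
\begin{equation}\label{eq:sigma}
  \omega(\eps/\sigma)\le\sigma
  \qquad\text{or}\qquad
  \nabla^2f(x)\succeq-\sigma I\ \text{ for all }x.
\end{equation}
Then the total number $K$ of iterations of Algorithm~\ref{alg}, up to the first one with $\norm{\nabla f(y_k)}\le\eps$, satisfies
\begin{equation}\label{eq:main}
  K\le2352\,\frac{\Delta\sqrt{\bar\ell\sigma}}{\eps^2}+120\,\frac{\sqrt{\bar\ell\Delta}}\eps+1+\log_2\frac{\bar\ell}{\linit}.
\end{equation}
In particular,
\begin{equation}\label{eq:mainholder}
  K\le\inf_{\nu\in[0,2]}\Bigl\{2352\,\Delta\sqrt{\bar\ell}\,H_\nu^{\frac1{2+2\nu}}\eps^{-\frac{4+3\nu}{2+2\nu}}\Bigr\}
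  +120\,\frac{\sqrt{\bar\ell\Delta}}\eps+1+\log_2\frac{\bar\ell}{\linit}.
\end{equation}
Up to that iteration, the algorithm evaluates at most $K$ gradients and $4K$ function values.
\end{theorem}
\begin{proof}
Consider any finite initial sequence of epochs in which every epoch but the last ends with $\delta>\eps$. It suffices to bound its total number of iterations, which we again denote by $K$. We treat the last epoch as a separate type: it is not counted as successful, failed, or aborted.

A \emph{stage} is a maximal run of epochs with the same $\ell$. There are at most $1+\log_2(\bar\ell/\linit)$ stages. Each stage starts with $N=1$ and ends with an aborted epoch or the last epoch. Each of its other epochs doubles or halves $N$.

\paragraph{Failed epochs.}
We claim that every failed epoch satisfies
\begin{equation}\label{eq:failed}
  \frac\ell{N^2}=\gamma\le\frac{4\sigma\delta}\eps.
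\end{equation}
Otherwise, $\gamma>4\sigma$ and $r=\delta/(7\gamma)<\eps/\sigma$. Under the first condition in \eqref{eq:sigma}, we get $\omega(r)\le\sigma<\gamma/4$. Under the second, no $\gamma$-witness exists. In either case, Lemmas~\ref{lem:withwitness} and~\ref{lem:gradient} show that the epoch is successful, a contradiction.

\paragraph{Successful epochs.}
Call a successful epoch of length $N$ \emph{closed} if a failed epoch of length $2N$ occurs later in the same stage, and \emph{open} otherwise.

Consider a closed epoch that ends with the value $\delta$. Apply \eqref{eq:failed} to the later failed epoch. Since $\delta$ never increases, we get $\ell/(4N^2)\le4\sigma\delta/\eps$. By \eqref{eq:success}, the closed epoch decreases the objective by at least
\[
  \frac{\delta^2N^2}{196\,\ell}
  \ge\frac{\delta^2N}{196\,\ell}\cdot\frac14\sqrt{\frac{\ell\eps}{\sigma\delta}}
  \ge\frac{\eps^2N}{784\sqrt{\bar\ell\sigma}}.
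\]
Hence the closed epochs have total length at most $784\,\Delta\sqrt{\bar\ell\sigma}/\eps^2$.

Within a stage, the length can return to $N$ after a success of length $N$ only through a failure of length $2N$. The open epochs of a stage thus have distinct lengths. These are powers of two, so their sum is at most twice the largest. By \eqref{eq:success}, the largest is at most $14\sqrt{\ell\Delta_\ell}/\eps$, where $\Delta_\ell$ is the decrease of $f(x_0)$ during the stage. Over all stages, $\sum\ell\le2\bar\ell$ and $\sum\Delta_\ell\le\Delta$. By the Cauchy--Schwarz inequality, the open epochs have total length at most $28\sqrt{2\bar\ell\Delta}/\eps$. The total length of the successful epochs therefore satisfies
\begin{equation}\label{eq:Ksuc}
  K_{\mathrm{suc}}\le784\,\frac{\Delta\sqrt{\bar\ell\sigma}}{\eps^2}+40\,\frac{\sqrt{\bar\ell\Delta}}\eps.
\end{equation}

\paragraph{All epochs.}
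Assign each failed, aborted, or last epoch of length $N\ge2$ to the latest preceding successful epoch of length $N/2$ in its stage. Such an epoch exists because the stage starts with length $1$. The assignment is injective. Indeed, if two assigned epochs of length $N$ lie in one stage, then the earlier one is failed, and a new success of length $N/2$ is needed to return to length $N$. The assigned epochs thus have total length at most $2K_{\mathrm{suc}}$.

By Proposition~\ref{prop:basic}, an epoch of length $1$ that is not successful ends its stage. Consequently, $K\le3K_{\mathrm{suc}}+1+\log_2(\bar\ell/\linit)$, and \eqref{eq:Ksuc} gives \eqref{eq:main}.

For $\nu\in[0,2]$ with $0<H_\nu<+\infty$, Lemma~\ref{lem:omega} shows that $\sigma=(H_\nu\eps^\nu)^{1/(1+\nu)}$ satisfies \eqref{eq:sigma}. If $H_\nu=0$, every $\sigma>0$ does. This proves \eqref{eq:mainholder}. Finally, each iteration uses one gradient and two function values, and each epoch uses at most two further function values.
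\end{proof}

For $\nu=2$, the leading term of \eqref{eq:mainholder} is $2352\,\Delta\sqrt{\bar\ell}\,H_2^{1/6}\eps^{-5/3}$. For $\nu>2$, Lemma~\ref{lem:omega} with $\lambda=0$ allows the choice $\sigma^3=\nu^4(2L)^{1-2/\nu}H_\nu^{2/\nu}\eps^2$, which gives the second bound in \eqref{eq:intro}.

\section{Lower bound}
This section shows that the first two terms of \eqref{eq:main} are both necessary. A \emph{randomized first-order algorithm} chooses each query point as a measurable function of a random seed and of the values and gradients at its earlier queries. It may depend on the dimension and on all parameters of the function class. Its output counts as a query.

Fix a finite set $\mathcal I\subset[0,\infty)$ containing $0$, and positive numbers $L$, $\Delta$, and $h_\nu$ $(\nu\in\mathcal I)$ with $h_0\le2L$. Let $\mathcal F$ be the class of twice differentiable functions, in any dimension, that satisfy Assumption~\ref{asm} and
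\[
  f(0)-\inf f\le\Delta,\qquad H_\nu(f)\le h_\nu\quad(\nu\in\mathcal I).
\]
The choice $h_0=2L$ makes the constraint at $\nu=0$ vacuous. Define
\begin{equation}\label{eq:sigmastar}
  \sigma_*\coloneqq\min\biggl\{\min_{\nu\le2}\,(h_\nu\eps^\nu)^{\frac1{1+\nu}},\
  \min_{\lambda<2<\nu}\Bigl(h_\lambda^{\frac{\nu-2}{\nu-\lambda}}h_\nu^{\frac{2-\lambda}{\nu-\lambda}}\eps^2\Bigr)^{\frac13}\biggr\},
  \qquad
  K_*\coloneqq\frac{\Delta\sqrt{L\sigma_*}}{\eps^2}+\frac{\sqrt{L\Delta}}\eps,
\end{equation}
where $\lambda$ and $\nu$ range over $\mathcal I$ and an empty minimum is $+\infty$.

\begin{theorem}\label{thm:lower}
There are constants $c,C>0$, depending only on $\mathcal I$, such that the following hold whenever $0<\eps\le10^{-7}\sqrt{L\Delta}$.
\begin{enumerate}
  \item[(a)] For every $f\in\mathcal F$, Algorithm~\ref{alg} with $\xinit=0$ and $\linit=L$ finds an $\eps$-stationary point within $CK_*$ queries.
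  \item[(b)] For every randomized first-order algorithm, there is a $C^\infty$ function $f\in\mathcal F$ such that, with probability at least $0.99$, none of the first $\lceil cK_*\rceil$ queries is $\eps$-stationary.
\end{enumerate}
\end{theorem}

\subsection{Hard instance}
Fix a $C^\infty$ function $\chi\colon\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[4,\infty)$. Define $\Phi$ by $\Phi''=\chi/2$ and $\Phi(0)=\Phi'(0)=0$. For $R\ge1$ and $z\in\R^n$, let
\begin{equation}\label{eq:V}
  V(z)\coloneqq R^4\,\Phi\Bigl(\frac{\norm z^2}{R^2}\Bigr)-\frac13\,\chi\Bigl(\frac{\norm z^2}{R^2}\Bigr)\sum_{a=1}^nz_a^3.
\end{equation}
Then $\nabla V(z)\in\spn\{z,z\odot z\}$ for every $z$. For $\norm z\le R$, we have $V(z)=\frac14\norm z^4-\frac13\sum_az_a^3$ and $\nabla V(z)=\norm z^2z-z\odot z$.

Let $m\ge1$ and $T\ge2$ be integers. Put $M\coloneqq(T-1)m+1$ and $j_i\coloneqq(i-1)m+1$ for $1\le i\le T$. For $X=(X_1,\dots,X_M)\in(\R^n)^M$, set $Y_j\coloneqq X_j$ if $j\in\{j_1,\dots,j_T\}$ and $Y_j\coloneqq\sqrt m\,X_j$ otherwise. With $e\coloneqq(1,0,\dots,0)\in\R^n$, define
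\[
  F(X)\coloneqq\frac12\norm{Y_1-e}^2+\frac m2\sum_{j=1}^{M-1}\norm{Y_{j+1}-Y_j}^2+\sum_{i=1}^TV(X_{j_i}).
\]
We also use the \emph{quadratic variant} of $F$, in which $T=2$ and $V$ is replaced by $0$. The following estimates are proved in Appendix~\ref{app:smooth}.

\begin{lemma}\label{lem:smooth}
There are absolute constants $R_0\ge2$ and $A$, and constants $A_\nu$ depending only on $\nu$, such that the following hold for $R\ge R_0$. If $\norm z\ge2$, then $\inner{\nabla V(z)}z\ge\norm z$. Moreover,
\[
  F(0)-\inf F\le T,\qquad
  \norm{\nabla^2F}\le5m^2+AR^2,\qquad
  H_\nu(F)\le A_\nu R^{2-\nu}\quad(\nu\ge0).
\]
For the quadratic variant, these three quantities are at most $\frac12$, $5m^2$, and $0$.
\end{lemma}

Let $\eta\coloneqq10^{-6}$. Call $p\in\R^n$ \emph{flat} if $\norm p_\infty\le\frac\eta2\norm p$. Call $X$ \emph{unfinished} if every block $X_j$ is a flat vector plus a multiple of $e$, and the last block $X_M$ is itself flat.

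\begin{lemma}\label{lem:large}
Let $R\ge R_0$. If $X$ is unfinished, then $\norm{\nabla F(X)}>\eta/2$. The same holds for the quadratic variant.
\end{lemma}
\begin{proof}
Suppose that $\norm{\nabla F(X)}\le\eta/2$. Put $Z_i\coloneqq X_{j_i}$, $Z_0\coloneqq e$, $Z_{T+1}\coloneqq Z_T$, and
\[
  g_i\coloneqq2Z_i-Z_{i-1}-Z_{i+1}+\nabla V(Z_i)\qquad(1\le i\le T).
\]
For a unit vector $u\in\R^n$, move each $Y_j$ with velocity $\max\{0,1-|j-j_i|/m\}\,u$. The contributions of the terms $\norm{Y_{j+1}-Y_j}^2$ telescope on each side of $j_i$, so the derivative of $F$ is $\inner{g_i}u$. The corresponding velocity of $X$ has squared norm at most $1+2(m-1)/m\le3$. Hence $\norm{g_i}\le\eta$ for all $i$.

Write $Z_i=s_ie+w_i$ with $w_i\perp e$. Deleting the first entry of a flat vector leaves at least half of its norm. Since $X$ is unfinished, it follows that
\begin{equation}\label{eq:flat}
  \norm{w_i}_\infty\le\eta\norm{w_i}\quad(1\le i\le T),\qquad|s_T|\le\eta\norm{w_T}.
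\end{equation}
In the quadratic variant, $Z_2-e=g_1+2g_2$ has norm at most $3\eta$, which contradicts the last inequality. We now treat the potential \eqref{eq:V}.

Choose $i\in\{1,\dots,T\}$ maximizing $\norm{Z_i}$. If $\norm{Z_i}\ge2$, then $\inner{g_i}{Z_i}\ge\inner{\nabla V(Z_i)}{Z_i}\ge\norm{Z_i}$, which is impossible. Thus $\norm{Z_i}<2\le R$ for all $i$. Next choose $i$ maximizing $\norm{w_i}$, and call the maximum $W$. By \eqref{eq:flat},
\[
  \eta W\ge\inner{g_i}{w_i}\ge\inner{\nabla V(Z_i)}{w_i}\ge W^4-\eta W^3.
\]
As $W\le2$, we get $W^3\le5\eta$, and hence $\eta+2W^2\le10^{-3}$. Put $a_i\coloneqq s_i-s_{i+1}$, so that $a_T=0$. The inequality $\inner{g_i}e\ge-\eta$ now gives
\begin{equation}\label{eq:concave}
  a_i-a_{i-1}\ge s_i^2(1-s_i)-10^{-3}\qquad(1\le i\le T).
\end{equation}
At an index minimizing $s_i$ over $0\le i\le T$, either $i=0$ or $a_i-a_{i-1}\le0$. So \eqref{eq:concave} implies that $s_i\ge-\frac12$ for all $i$.

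Since $s_0=1$ and $s_T\le2\eta$, there is a first index $i\ge1$ with $s_i<\frac12$. Then $a_{i-1}\ge\frac12-s_i$. The function $\frac12-s+s^2-s^3$ is decreasing and equals $\frac18$ at $s=\frac12$, so \eqref{eq:concave} gives $a_i\ge\frac18-10^{-3}$. Whenever $s_j<\frac12$ and $a_j>0$, we have $j<T$, $s_{j+1}<\frac12$, and $a_{j+1}\ge a_j-10^{-3}$. By induction, $i+10\le T$ and $a_i,\dots,a_{i+9}>\frac1{10}$. Thus $s_{i+10}<-\frac12$, a contradiction.
\end{proof}

\subsection{Progress of randomized algorithms}
After a random rotation, any algorithm can only combine past gradients with independent Gaussian vectors. The next lemma makes this precise. It follows the exposure arguments of~\cite{Chewi23,Zhang26b}, and we prove it in Appendix~\ref{app:span} for completeness.

\begin{lemma}\label{lem:span}
Let $F\colon\R^d\to\R$ be continuously differentiable, and let $d\ge2M$. Let $U$ be a uniformly random orthogonal matrix, independent of the seed. Let $x^1,\dots,x^M$ be the queries of a randomized first-order algorithm on $x\mapsto F(U^\top x)$, and put $X^t\coloneqq U^\top x^t$. On an extension of the probability space, there are independent standard Gaussian vectors $G^1,\dots,G^M\in\R^d$ such that, almost surely,
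\[
  X^t\in\spn\{G^1,\dots,G^t,\nabla F(X^1),\dots,\nabla F(X^{t-1})\}\qquad(1\le t\le M).
\]
\end{lemma}

\begin{lemma}\label{lem:unfinished}
There is an $n$, depending only on $M$, with the following property. For the hard instance or its quadratic variant, and for every algorithm, the points $X^1,\dots,X^M$ of Lemma~\ref{lem:span} are all unfinished with probability at least $0.99$.
\end{lemma}
\begin{proof}
For $1\le a\le n$, let $\xi_a\in\R^{M^2}$ collect the $a$-th entries of all blocks of $G^1,\dots,G^M$. The $\xi_a$ are independent standard Gaussian vectors. Define the increasing families of linear spaces
\begin{align*}
  \mathcal P_t&\coloneqq\{(P(\xi_1),\dots,P(\xi_n)):P\text{ is a polynomial of degree at most }2^t\},\\
  \mathcal E_t&\coloneqq\{X:X_j\in\mathcal P_t+\R e\text{ for }j\le t,\text{ and }X_j\in\mathcal P_t\text{ for }j>t\}.
\end{align*}
Each $G^t$ lies in $\mathcal E_0$. The $j$-th block of $\nabla F(X)$ is a linear combination of $X_j$, its neighboring blocks, $X_j\odot X_j$, and, only for $j=1$, the vector $e$. Entrywise squaring maps $\mathcal P_t$ into $\mathcal P_{t+1}$, and maps $\mathcal P_t+\R e$ into $\mathcal P_{t+1}+\R e$. Hence $\nabla F(\mathcal E_t)\subseteq\mathcal E_{t+1}$. Lemma~\ref{lem:span} and induction give $X^t\in\mathcal E_{t-1}\subseteq\mathcal E_{M-1}$ for $t\le M$.

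It remains to show that, with high probability, every vector of $\mathcal P_{M-1}$ is flat. Take a basis of the polynomials of degree at most $2^{M-1}$ on $\R^{M^2}$ that is orthonormal for the Gaussian measure, and let $\pi(\xi)$ be the vector of its values at $\xi$. This basis does not depend on $n$. Since $\norm{\pi(\xi_1)}^2$ is integrable,
\[
  \frac1n\sum_{a=1}^n\pi(\xi_a)\pi(\xi_a)^\top\to I
  \qquad\text{and}\qquad
  \frac1n\max_{a\le n}\norm{\pi(\xi_a)}^2\to0
\]
in probability as $n\to\infty$. For large $n$, with probability at least $0.99$, the first quantity is at least $I/2$ and the second is at most $\eta^2/8$. On this event, every vector $p=(\inner\beta{\pi(\xi_a)})_{a\le n}$ satisfies
\[
  \norm p_\infty^2\le\frac{\eta^2n}8\norm\beta^2\le\frac{\eta^2}4\norm p^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\begin{proof}
By Lemma~\ref{lem:omega}, the number $\sigma=\max\{1,\max\mathcal I\}^{4/3}\sigma_*$ satisfies \eqref{eq:sigma} for every $f\in\mathcal F$. Part~(a) thus follows from Theorem~\ref{thm:upper}.

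For part~(b), take $\alpha>0$, put $\rho\coloneqq2\eps/(\eta\alpha)$, and let
\[
  f_U(x)\coloneqq\alpha\rho^2F(U^\top x/\rho).
\]
An algorithm for $f_U$ is, after rescaling, an algorithm for $F(U^\top\cdot)$. By Lemmas~\ref{lem:large} and~\ref{lem:unfinished}, with probability at least $0.99$ over $U$ and the seed, its first $M$ queries have gradient norm greater than $\alpha\rho\eta/2=\eps$. The same is then true for some fixed $U$. It remains to choose the parameters so that $f_U\in\mathcal F$ and $M\ge cK_*$.

\paragraph{Smoothness constraints.}
Let $\Lambda\coloneqq\sigma_*^3/\eps^2$ and $t\coloneqq\min_{\lambda\in\mathcal I,\,\lambda<2}(h_\lambda/\Lambda)^{1/(2-\lambda)}$. The first minimum in \eqref{eq:sigmastar} shows that $Q\coloneqq t\sigma_*/\eps\ge1$. We claim that
\begin{equation}\label{eq:budget}
  \sigma_*^{1+\nu}\eps^{-\nu}Q^{2-\nu}=\Lambda t^{2-\nu}\le h_\nu\qquad(\nu\in\mathcal I).
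\end{equation}
For $\nu<2$ this follows from the definition of $t$, and for $\nu=2$ from \eqref{eq:sigmastar}. For $\nu>2$, let $\lambda$ attain the minimum defining $t$. Substituting $h_\lambda=\Lambda t^{2-\lambda}$ into the inequality $\Lambda^{\nu-\lambda}\le h_\lambda^{\nu-2}h_\nu^{2-\lambda}$, which holds by \eqref{eq:sigmastar}, gives the claim.

In particular, $\sigma_*\le\sigma_*Q^2\le h_0\le2L$. Set $R\coloneqq R_0Q$, $m\coloneqq\lceil\sqrt{2L/\sigma_*}\,\rceil$, and $\alpha\coloneqq c_0\sigma_*$ with $c_0\in(0,1]$. Lemma~\ref{lem:smooth} and \eqref{eq:budget} yield
\[
  \norm{\nabla^2f_U}\le\alpha(5m^2+AR^2)\le c_0(40+2AR_0^2)L,\qquad
  H_\nu(f_U)\le\alpha\rho^{-\nu}A_\nu R^{2-\nu}\le c_0A_\nu R_0^2h_\nu.
\]
We fix $c_0$, depending only on $\mathcal I$, so that these bounds are at most $L$ and $h_\nu$.

\paragraph{Length of the chain.}
Let $\tau\coloneqq\Delta/(\alpha\rho^2)=c_0\eta^2\sigma_*\Delta/(4\eps^2)$. The ratio of the first term of $K_*$ to the second is $\sqrt{\sigma_*\Delta}/\eps=2\sqrt{\tau/c_0}/\eta$.

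If $\tau\ge2$, the first term is the larger one. Take $T\coloneqq\lfloor\tau\rfloor$. Then $f_U(0)-\inf f_U\le\alpha\rho^2T\le\Delta$, and
\[
  M\ge\frac{\tau m}3\ge\frac{c_0\eta^2}{12}\cdot\frac{\Delta\sqrt{L\sigma_*}}{\eps^2}\ge\frac{c_0\eta^2}{24}K_*.
\]

If $\tau<2$, then $K_*$ is at most a constant times $\sqrt{L\Delta}/\eps$. In this case we use the quadratic variant, with the new values $\alpha\coloneqq2\eps^2/(\eta^2\Delta)$ and $m\coloneqq\lfloor\sqrt{L/(5\alpha)}\rfloor$. The assumption on $\eps$ ensures $m\ge1$. Since $\alpha\rho^2/2=\Delta$, Lemma~\ref{lem:smooth} gives $f_U\in\mathcal F$. Finally, $M=m+1\ge\eta\sqrt{L\Delta/10}/\eps$, which completes the proof.
\end{proof}

\begin{remark}
Optimality extends beyond power-type moduli. Let $\bar\omega$ be nondecreasing with $\bar\omega(r)/r^2$ nonincreasing, and suppose that $\sigma\in(0,2L]$ solves $\bar\omega(\eps/\sigma)=\sigma$. Take $\mathcal I=\{0,2\}$, $h_0=\sigma$, and $h_2=\sigma^3/\eps^2$. Then $\sigma_*=\sigma$, and Lemma~\ref{lem:omega} gives $\omega(r)\le\sigma\min\{1,(\sigma r/\eps)^2\}\le\bar\omega(r)$ on $\mathcal F$. Hence, for $\eps$ as in Theorem~\ref{thm:lower}, the bound \eqref{eq:main} with $\linit=L$ is also tight on the class defined by $\omega\le\bar\omega$.
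\end{remark}

\appendix
\section{Omitted proofs}
\subsection{Proofs of Lemmas~\ref{lem:omega} and~\ref{lem:probe}}\label{app:prelim}
\begin{proof}[Proof of Lemma~\ref{lem:omega}]
We may assume that $H_\nu<+\infty$. Fix $y$ and a unit vector $u$, and put $\psi(t)\coloneqq\inner{\nabla^2f(y+tu)u}u$. Let $p$ be as in Definition~\ref{def:holder}, and let $P_\nu$ be the Taylor polynomial of $\psi$ at $0$ of degree $p$. The derivative $\psi^{(p)}$ is $(\nu-p)$-H\"older with constant $H_\nu$, so Taylor's theorem gives
\[
  \sup_{|t|\le r}|\psi(t)-P_\nu(t)|\le H_\nu r^\nu.
\]
For $\nu\le2$, the polynomial $P_\nu$ is affine, which proves the first claim.

Now let $\lambda<2<\nu$ and $b>0$. The polynomial $P_\nu-P_\lambda$ has degree less than $\nu$, and its absolute value on $[-b,b]$ is at most $H_\lambda b^\lambda+H_\nu b^\nu$. Its second derivative at $0$ is $\psi''(0)$. Markov's inequality states that $\sup|P'|\le(\deg P)^2b^{-1}\sup|P|$ on $[-b,b]$ for every polynomial $P$. Applying it twice gives
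\[
  |\psi''(0)|\le\nu^4\inf_{b>0}\bigl(H_\lambda b^{\lambda-2}+H_\nu b^{\nu-2}\bigr)
  \le2\nu^4H_\lambda^{\frac{\nu-2}{\nu-\lambda}}H_\nu^{\frac{2-\lambda}{\nu-\lambda}}.
\]
Since $y$ is arbitrary, this bounds $|\psi''|$ everywhere. The second claim follows from $|\psi(t)-\psi(0)-t\psi'(0)|\le\frac12t^2\sup|\psi''|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:probe}]
For a twice differentiable function $\phi$ on $[-r,r]$, consider the two divided differences
\begin{align*}
  J_1(\phi)&\coloneqq\frac{\phi(s)-\phi(0)-s\phi'(0)}{s^2},\\
  J_2(\phi)&\coloneqq\frac1{r^2-s^2}\Bigl(\frac{r+s}{2r}\phi(r)+\frac{r-s}{2r}\phi(-r)-\phi(s)\Bigr).
\end{align*}
On $1,t,t^2,t^3$, both take the values $0,0,1,s$. They therefore agree on every polynomial $P$ of degree at most three. By the mean value theorem for divided differences, each $J_i(\phi)$ equals $\phi''/2$ at some point of $[-r,r]$. Hence
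\[
  J_2(\phi)-J_1(\phi)=J_2(\phi-P)-J_1(\phi-P)\le\sup_{|t|\le r}|\phi''(t)-P''(t)|.
\]
Take $\phi(t)=f(y+tu)$. Since $P''$ is an arbitrary affine function, we obtain $J_2(\phi)\le J_1(\phi)+\omega(r)$. By \eqref{eq:witness}, $J_1(\phi)<-\gamma/2$, and so $J_2(\phi)\le-\gamma/4$. Thus a convex combination of $\phi(r)$ and $\phi(-r)$ is at most $\phi(s)-\frac\gamma4(r^2-s^2)$. As $\phi(s)=f(x)$, the lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}
\begin{proof}
Write $V(z)=R^4V_4(z/R)-R^3V_3(z/R)$, where $V_4(y)\coloneqq\Phi(\norm y^2)$ and $V_3(y)\coloneqq\frac13\chi(\norm y^2)\sum_ay_a^3$. On the ball $\norm y\le2$, all derivatives of $\norm y^2$ and $\sum_ay_a^3$ are bounded independently of $n$, because $|\sum_au_av_aw_a|\le\norm u\norm v\norm w$. Outside this ball, $V_3$ vanishes and $V_4$ is a fixed affine function of $\norm y^2$. The chain and product rules thus give constants $C_k$, independent of $n$ and $R\ge1$, such that
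\[
  \norm{\nabla V_3}\le C_1,\qquad\norm{\nabla^kV}\le C_kR^{4-k}\quad(k\ge2).
\]
Put $R_0\coloneqq C_1+2$. For $2\le\norm z\le R$, we have $\inner{\nabla V(z)}z\ge\norm z^4-\norm z^3\ge\norm z$. For $\norm z\ge R$, we use $\Phi'\ge\frac12$ on $[1,\infty)$ to get
\[
  \inner{\nabla V(z)}z\ge R^2\norm z^2-C_1R^2\norm z\ge\norm z.
\]
Consequently, $V$ attains its minimum in the ball $\norm z\le2$, where $V(z)\ge\frac14\norm z^4-\frac13\norm z^3\ge-\frac1{12}$. Hence $F(0)-\inf F\le\frac12+\frac T{12}\le T$.

The quadratic part of $F$ is nonnegative and equals $\frac12$ at the origin. Its Hessian is constant, with quadratic form
\[
  \norm{Y_1}^2+m\sum_j\norm{Y_{j+1}-Y_j}^2\le(1+4m^2)\norm X^2.
\]
This proves the claims for the quadratic variant. The remaining part, $\Psi(X)\coloneqq\sum_iV(X_{j_i})$, is a sum over disjoint blocks. The Cauchy--Schwarz inequality therefore gives $\norm{\nabla^k\Psi}\le C_kR^{4-k}$ for $k\ge2$, and we may take $A=C_2$. Finally, with $p$ as in Definition~\ref{def:holder} and $A_\nu\coloneqq2C_{p+2}+C_{p+3}$,
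\[
  \norm{\nabla^{p+2}\Psi(X)-\nabla^{p+2}\Psi(X')}
  \le A_\nu R^{2-p}\min\Bigl\{1,\frac{\norm{X-X'}}R\Bigr\}
  \le A_\nu R^{2-\nu}\norm{X-X'}^{\nu-p}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:span}}\label{app:span}
\begin{proof}
Condition on the seed. We construct the $G^t$ one at a time. Let $W_t\coloneqq\spn\{G^i,\nabla F(X^i):i\le t\}$, and let $\mathcal H_t$ be the $\sigma$-field generated by $(G^i,X^i)_{i\le t}$ and the restriction of $U$ to $W_t$. We maintain the following invariant: given $\mathcal H_t$, the matrix $U$ is uniform among the orthogonal matrices with that restriction. This is true for $t=0$.

Suppose that it is true for some $t<M$. The first $t$ oracle answers are $F(X^i)$ and $U\nabla F(X^i)$, so $x^{t+1}$ is $\mathcal H_t$-measurable. Since $\dim W_t<d$, we can write $x^{t+1}=Uw+\beta\xi$, where $w\in W_t$, $\beta\ge0$, and $\xi$ is a unit vector orthogonal to $UW_t$, all $\mathcal H_t$-measurable. Given $\mathcal H_t$, the vector $\zeta\coloneqq U^\top\xi$ is uniform on the unit sphere of $W_t^\perp$.

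Let $\Pi$ be the orthogonal projection onto $W_t$. Draw a fresh standard Gaussian vector $G$, and set
\[
  G^{t+1}\coloneqq\Pi G+\norm{G-\Pi G}\,\zeta.
\]
Given $\mathcal H_t$, this vector is standard Gaussian, so it is independent of $G^1,\dots,G^t$. Almost surely, $X^{t+1}=w+\beta\zeta\in W_t+\R G^{t+1}$, which is the required inclusion.

Given $\mathcal H_t$, the vector $G^{t+1}$ determines $\zeta$ and $X^{t+1}$, and it depends on $U$ only through $\zeta$. Passing to $\mathcal H_{t+1}$ therefore reveals first the preimage of the known vector $\xi$, and then the image of the known vector $\nabla F(X^{t+1})$. By invariance of the uniform distribution, each of these steps leaves $U$ uniform subject to the revealed constraints. These constraints specify exactly the restriction of $U$ to $W_{t+1}$, so the invariant holds for $t+1$.
\end{proof}

\end{document}
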